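# A criterion for the vanishing of Ш(E/Kₙ)[p^∞] along the anticyclotomic tower

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E/\mathbf Q$ be an elliptic curve whose basic Heegner point $y_K\in E(K)$ is not divisible by a prime $p$. Under the usual hypotheses over $K$, we determine exactly when $E$ has rank $p^n$ and trivial $p$-primary Tate–Šafarevič group over every layer $K_n$ of the anticyclotomic $\mathbf Z_p$-extension. This happens if and only if the local points at $p$, modulo universal norms and $y_K$, form a cyclic group. The prime $p$, its decomposition in $K$ and the reduction of $E$ at $p$ are arbitrary. An example shows that the condition can fail.

## 0. Introduction

**(0.1)** Throughout, $E/\mathbf Q$ is an elliptic curve of conductor $N$, and $K$ is an imaginary quadratic field in which every prime factor of $N$ splits. We choose $\varphi:X_0(N)\to E$ with $\varphi(\infty)=0$ and an ideal $\mathcal N$ with $O_K/\mathcal N\simeq\mathbf Z/N$. Let $y_K\in E(K)$ be the resulting basic Heegner point.

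For a prime $p$, put $\eta=1,-1,0$ according as $p$ is split, inert or ramified in $K$. Let $K_\infty=\bigcup K_n$ be the anticyclotomic $\mathbf Z_p$-extension, with $[K_n:K]=p^n$. We study the property

$$\text{(V)}\qquad \forall n\ge0\qquad \text{Ш}(E/K_n)[p^\infty]=0\quad\text{and}\quad \operatorname{rk}E(K_n)=p^n$$

under the following hypothesis:

$$\text{(H)}\qquad\text{(a) }E(K)[p]=0;\quad\text{(b) }y_K\notin pE(K);\quad\text{(c) }\text{Ш}(E/K)[p^\infty]=0,\ \ p\nmid c_{\rm Tam}(E/\mathbf Q).$$

**(0.2) Theorem (Matar–Nekovář [MN, Thm. 4.9]).** *If* (H) *holds and $p\nmid 2N\,a_p(a_p-1)(a_p-\eta)$, then* (V) *holds.*

**(0.3)** Matar [Ma, Thm. 1.4] obtained an analogue for split supersingular primes, assuming $y_K\notin pE(K_v)$ for $v\mid p$. Lei, Mastella and Zhao [LMZ, Thm. A] treated Selmer groups of modular forms of even weight under the same local assumption. Their prime $p$ is odd, split, good, non-anomalous and prime to the class number. Mastella, Matar and Zerman [MMZ] extended Theorem 0.2 to abelian varieties of $GL_2$-type, again at non-anomalous good ordinary primes.

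These results give sufficient conditions only. They leave out anomalous primes, bad primes, non-split supersingular primes and $p=2$.

**(0.4)** For $v\mid p$, let $E(K_v)^\wedge$ be the $p$-adic completion of $E(K_v)$. Let $\mathcal U_v$ be its subgroup of universal norms from the completions of the $K_n$. Put

$$\mathcal E_v:=E(K_v)^\wedge/\mathcal U_v,\qquad \mathcal E:=\bigoplus_{v\mid p}\mathcal E_v,\qquad \mathcal C:=\mathcal E/\mathbf Z_p\,y_K .$$

**(0.5) Theorem (= Theorem 5.1).** *Let $p$ be any prime satisfying* (H). *Then* (V) *holds if and only if $\mathcal C$ is a cyclic $\mathbf Z_p$-module.*

**(0.6) Corollary (= Corollary 5.2).** *Assume* (H) *and let $v\mid p$.*

*(1) We have $\mathcal E=0$, hence* (V), *for the following types of reduction at $p$:*

- *good ordinary, with $a_p\not\equiv1,\eta\pmod p$;*
- *non-split multiplicative, with $p\ne2$;*
- *additive and not potentially supersingular;*
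- *split multiplicative, provided that the Artin symbol of the Tate period generates the decomposition group of $v$ in $K_\infty/K$.*

*For $p\neq2$ these are the only cases with $\mathcal E=0$.*

*(2) If $\mathcal E\ne0$ and $E(K_v)[p]=0$, then* (V) *holds if and only if $y_K\notin pE(K_v)$.*

*(3) If $\mathcal E\ne0$, $E(K_v)[p]\ne0$, and $p$ is odd and split, then* (V) *fails.*

*(4) If $\mathcal E\neq0$ and $p$ is not split, then* (V) *holds if and only if $y_K\notin p\mathcal E$.*

**(0.7)** The first case of (1) is Theorem 0.2. Part (2) shows that the local assumption of [Ma] is necessary. Hypothesis (H) alone does not imply (V): a counterexample is the curve of conductor $53$, with $K=\mathbf Q(\sqrt{-11})$ and $p=3$ (see 5.4). We do not determine the size of $\text{Ш}(E/K_n)[p^\infty]$ when the criterion fails.

**(0.8)** If $p\ne2$ and $E[p]$ is irreducible, then (b) implies (a) and the first half of (c) [MN, Thm. 6.7]. In general, (a) and (b) make $[E(K):\mathbf Zy_K]$ finite and prime to $p$. The Birch and Swinnerton-Dyer formula for $E/K$ says that this index is a multiple of $c_{\rm Tam}(E/\mathbf Q)\cdot\#\text{Ш}(E/K)^{1/2}$ [MN, (6.2.1)].

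The preprint [OA] proves that formula for all curves over $\mathbf Q$ of Selmer corank at most one, in particular for $E$ and its twist by $K$. Granting [OA], condition (c) can therefore be deleted from Theorem 0.5. Nothing below depends on [OA].

**(0.9)** In [MN] the dual Selmer group is cyclic over the Iwasawa algebra. This is false whenever $\mathcal E\ne0$, and our substitute is the following result, which involves no Heegner points.

**(0.10) Theorem (= Theorem 2.3).** *Let $L/K$ be a finite abelian extension with group $G$, generalised dihedral over $\mathbf Q$. Let $X$ be the Pontryagin dual of $\operatorname{Sel}_{p^\infty}(E/L)$. If $X$ is generated by two elements over $\mathbf Z_p[G]$, and every character of $G$ occurs in $X\otimes\overline{\mathbf Q}_p$, then $X$ has no $\mathbf Z_p$-torsion.*

**(0.11)** In §1 we compute $\mathcal E$, following Mazur [Mz] and Coates–Greenberg [CG]. In §2 we prove Theorem 0.10. The device of twisting the Cassels–Tate pairing by complex conjugation comes from Mazur–Rubin [MR].

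In §3–§4 we show that the rank grows in every layer. The norm relations do not suffice for this, and we use three further arguments.

- At potentially supersingular primes we expand $\varphi$ on a deformation space and evaluate it at quasi-canonical liftings. Such liftings were used to construct local points in [BKO]. For split $p$ the argument is close to the congruences of [BDP] and [KL].
- At split multiplicative primes we use Solomon's method [So] to obtain an integral form of the exceptional zero formula of Castella [Ca] and Molina Blanco [Mo].
- At the remaining additive primes we study a lattice in a representation of $GL_2(\mathbf Q_p)$. A different approach to Heegner classes at such primes is in [LN].

The main results are deduced in §5.

## 1. Generalities

**(1.1) Notation.** We assume (H) everywhere except in §2. Put $T=T_p(E)$, $\Gamma=\operatorname{Gal}(K_\infty/K)$, $\Lambda=\mathbf Z_p[[\Gamma]]$ and $G_n=\operatorname{Gal}(K_n/K)$. Fix a topological generator $\gamma$ of $\Gamma$, and let $\Phi_n=\sum_{i=0}^{p-1}\gamma^{ip^{n-1}}$. Write $Z^\vee$ for the Pontryagin dual and $d(Z)$ for the minimal number of generators of a $\mathbf Z_p$-module $Z$. Set

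$$M_n:=E(K_n)\otimes\mathbf Z_p,\qquad X_n:=\operatorname{Sel}_{p^\infty}(E/K_n)^\vee .$$

By (a), $E(K_\infty)[p]=0$. So $M_n$ is torsion-free and $M_{n-1}$ is saturated in $M_n$. By Kolyvagin's theorem and (H), $M_0=\mathbf Z_py_K$ and $X_0\simeq\mathbf Z_p$. In particular complex conjugation acts on $M_0$ by $\pm1$.

Fix an embedding $\overline{\mathbf Q}\hookrightarrow\overline{\mathbf Q}_p$ and let $v$ be the induced prime of $K$. If $p\mid N$, we arrange that $v\mid\mathcal N$. Let $F_n$ be the corresponding completion of $K_n$, let $F_\infty=\bigcup F_n$, and let $\Gamma_v=\operatorname{Gal}(F_\infty/K_v)$. This $\mathbf Z_p$-extension is ramified. We write $H^1_{\rm Iw}(-)=\varprojlim H^1(F_n,-)$, and $\widehat E$ for the formal group of a minimal model over $\mathbf Z_p$.

Define $\mathcal E_n$ and $\mathcal C_n$ as in 0.4, with norms from $K_n$ in place of universal norms. Then $\mathcal E=\varprojlim\mathcal E_n$ and $\mathcal C=\varprojlim\mathcal C_n$. If $p$ splits, complex conjugation identifies the two summands of $\mathcal E_n$ and of $\mathcal E$. In that case $\mathcal C$ is cyclic if and only if $y_K$ generates $\mathcal E_v$.

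**(1.2) Proposition.** *We have $(X_n)_{G_n}\simeq\mathbf Z_p\oplus\mathcal C_n$. Hence the minimal number of generators of $X_n$ over $\mathbf Z_p[G_n]$ is $1+d(\mathcal C_n)$.*

*Proof.* Restriction identifies $H^1(K,E[p^\infty])$ with $H^1(K_n,E[p^\infty])^{G_n}$. The Cassels–Poitou–Tate sequence therefore gives an exact sequence

$$0\to\operatorname{Sel}_{p^\infty}(E/K)\to\operatorname{Sel}_{p^\infty}(E/K_n)^{G_n}\to\bigoplus_{w}H^1(K_{n,w}/K_w,E)\to M_0^\vee,$$

where $w$ runs over the primes of $K$. By local duality, the $w$-th summand is dual to $E(K_w)/\operatorname{Tr}E(K_{n,w})$. For $w\nmid p$ it is a $p$-group of order dividing the Tamagawa number at $w$ [Mi, I.3.8], so it vanishes. Dualising gives $0\to\mathcal C_n\to(X_n)_{G_n}\to X_0\to0$, and this sequence splits. ∎

**(1.3)** Say that $E$ is *of ordinary type* if its reduction at $p$ is potentially ordinary or potentially multiplicative. There is then an exact sequence $0\to T^+\to T\to T^-\to0$ of $G_{\mathbf Q_p}$-modules, with $T^\pm$ of rank one. The character $\psi$ giving the action on $T^-$ has finite order on inertia. It is unramified exactly when $E$ is semistable at $p$. Put $A^-=T^-\otimes\mathbf Q_p/\mathbf Z_p$.

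For $F/\mathbf Q_p$ finite, $E(F)^\wedge\subset H^1(F,T)$ is the inverse image of $H^1(F,T^-)_{\rm tors}=A^-(F)/{\rm div}$ ([CG], [Gb, §2]). The groups $A^-(F_n)$ stabilise, since inertia is open in $\Gamma_v$. So the limit of the $A^-(F_n)/{\rm div}$ under norms is zero, and

$$\varprojlim E(F_n)^\wedge=\operatorname{Im}\big(H^1_{\rm Iw}(T^+)\to H^1_{\rm Iw}(T)\big)=\operatorname{Ker}\big(H^1_{\rm Iw}(T)\to H^1_{\rm Iw}(T^-)\big).\tag{1.3.1}$$

Under local duality, the universal norms in $H^1(K_v,T^+)$ form the annihilator of $H^1(\Gamma_v,A^-(F_\infty))$. If $\psi|_{G_{K_v}}\neq1$, we obtain an exact sequence

$$0\to H^1(\Gamma_v,A^-(F_\infty))^\vee\to\mathcal E_v\to A^-(K_v).\tag{1.3.2}$$

**(1.4) Proposition.**

*(1) If $E$ is potentially supersingular at $p$, then $\mathcal E_v=E(K_v)^\wedge$. If the reduction is also good, this group is torsion-free.*

*(2) If the reduction is good ordinary and $p^k=\#\widetilde E(k(v))[p^\infty]$, then $\#\mathcal E_v=p^{2k}$. If $p$ is not split, then $\mathcal E_v\simeq(\mathbf Z/p^k)^2$.*

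*(3) If the reduction is additive of ordinary type, then $p\neq2$ and $\mathcal E_v=0$.*

*(4) If the reduction is non-split multiplicative, then $\mathcal E_v=0$ for $p\ne2$. For $p=2$ we have $\mathcal E_v\neq0$ if $F_\infty/\mathbf Q_2$ is totally ramified.*

*(5) If the reduction is split multiplicative with period $q_E$, then $\mathcal E_v\simeq\Gamma_v/\langle\operatorname{rec}(q_E)\rangle$.*

*Proof.* (1) By [CG], $H^1(F_\infty,E)[p^\infty]=0$, because $F_\infty$ is deeply ramified. Dually, $\mathcal U_v=0$. For good reduction, the non-zero points of $E[p]$ have valuation $1/(p^2-1)$, so they are not defined over $K_v$.

(3), (4) For odd $p$ we have $A^-(K_v)=0$, hence $A^-(F_\infty)=0$, and (1.3.2) applies. In the last case of (4), $A^-(F_\infty)=\mathbf Z/2$, and (1.3.2) applies again.

An additive curve of ordinary type over $\mathbf Q_2$ is a ramified quadratic twist of a curve $y^2+xy=x^3+Ax+B$ with $A,B\in\mathbf Z_2$. Tate's algorithm gives type $I_m^*$ with $m\geq1$. Its Tamagawa number is even, contrary to (c).

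(5) This follows from Tate's uniformisation and local class field theory.

(2) The group $B=A^-(F_\infty)$ is finite and cyclic, so $H^1(\Gamma_v,B)$ is cyclic of order $p^k$. The last map of (1.3.2) is reduction, which is onto. Thus $\mathcal E_v$ has order $p^{2k}$ and two generators.

Suppose $p$ is not split. It remains to show that for $x\in E(K_v)^\wedge$ the class $p^kx\in H^1(K_v,T^+)$ is orthogonal to $H^1(\Gamma_v,B)$. The group $D=\operatorname{Gal}(F_\infty/\mathbf Q_p)$ is pro-dihedral.

*Let $p$ be ramified.* Then $E(K_v)^\wedge=E(\mathbf Q_p)^\wedge+H^1(K_v,T^+)$, so we may take $x\in E(\mathbf Q_p)^\wedge$. It suffices to show that $\operatorname{cor}:H^1(\Gamma_v,B)\to H^1(D,B)$ is zero. Choose $\tau\in D\setminus\Gamma_v$ in the inertia group; it acts trivially on $B$. Let $g$ generate $\Gamma_v$, and use the transversal $\{1,\tau g\}$. The corestriction of a cocycle $c$ vanishes on $\tau g$. On $g$ it takes the value $(1-\tau)c(g)=0$. These two elements generate $D$.

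*Let $p$ be inert.* Cyclic quotients of $D$ have order at most $2$, so $F_\infty/K_v$ is totally ramified. Hence $B\simeq\mathbf Z/p^k$ with trivial action of $\Gamma_v$, and $\psi^2\equiv1\pmod{p^k}$. The class of the extension $E[p^k]$ is thus given by some $q\in\mathbf Q_p^\times/p^k=H^1(\mathbf Q_p,\mu_{p^k})$.

The image of $p^kx$ in $H^1(K_v,T^+/p^k)=K_v^\times/p^k$ dies in $H^1(K_v,E[p^k])$, so it is a power of $q$. It pairs with $\operatorname{Hom}(\Gamma_v,B)$ through the reciprocity map $K_v^\times\to\Gamma_v$, which kills $\mathbf Q_p^\times$. ∎

## 2. The Cassels–Tate pairing in dihedral extensions

**(2.1)** Let $L/K$ be finite abelian with group $G$. Assume that $\operatorname{Gal}(L/\mathbf Q)=G\rtimes\{1,\tau\}$ with $\tau g\tau=g^{-1}$. The prime $p$ is arbitrary.

A $\mathbf Z[G]$-lattice $M$ defines a twist $E_M=M\otimes E$ over $K$, and $E_{\mathbf Z[G]}=\operatorname{Res}_{L/K}E$. Put

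$$X(M):=\operatorname{Sel}_{p^\infty}(E_M^t/K)^\vee,\qquad \overline{\text{Ш}}(M):=\text{Ш}(E_M/K)[p^\infty]/{\rm div}.$$

These are covariant additive functors, so elements of $\operatorname{Hom}_G(M,M')\otimes\mathbf Z_p$ induce maps between them. The Cassels–Tate pairing is functorial, and perfect modulo divisible subgroups [Mi, I.6]. It identifies $X(M)_{\rm tors}$ with $\overline{\text{Ш}}(M)$, functorially in $M$.

Call a bilinear form $\beta$ on $M\times M'$ *balanced* if $\beta(gx,y)=\beta(x,gy)$ for all $g\in G$.

**(2.2) Proposition.** *Each balanced form $\beta:M\times M'\to\mathbf Z$ defines a pairing $\langle\ ,\ \rangle_\beta:\overline{\text{Ш}}(M)\times\overline{\text{Ш}}(M')\to\mathbf Q_p/\mathbf Z_p$, additive in $\beta$, with the following properties.*

*(1) $\langle f_*\xi,f'_*\xi'\rangle_\beta=\langle\xi,\xi'\rangle_{\beta\circ(f\times f')}$ for homomorphisms $f,f'$ of lattices.*

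*(2) If $\beta$ is perfect, so is $\langle\ ,\ \rangle_\beta$.*

*(3) If $M=M'$ and $\beta$ is symmetric, then $\langle\xi,\xi\rangle_\beta=0$ for all $\xi$.*

*Proof.* Let $I(M)=M\oplus\tau M$ be the induced lattice, and let $A_M=I(M)\otimes E=\operatorname{Res}_{K/\mathbf Q}E_M$. Then $\text{Ш}(A_M/\mathbf Q)=\text{Ш}(E_M/K)$. The form

$$\tilde\beta(x+\tau x',y+\tau y')=\beta(x,y')+\beta(x',y)$$

is $\operatorname{Gal}(L/\mathbf Q)$-invariant, so it defines a homomorphism $\lambda_{\tilde\beta}:A_{M'}\to A_M^t$ over $\mathbf Q$. Let $\langle\xi,\xi'\rangle_\beta$ be the Cassels–Tate pairing of $\xi$ with $\lambda_{\tilde\beta}\xi'$. Then (1) and (2) are clear.

In (3), $\tilde\beta$ is the polar form of the invariant integral quadratic form $Q(x+\tau x')=\beta(x,x')$. Choose a bilinear form $b$ on $I(M)$ with $b(z,z)=Q(z)$. Over $\overline{\mathbf Q}$, pull back the Poincaré bundle along $(1,\lambda_b)$, and call the result $\mathcal L$.

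Any two choices of $b$ differ by a form $b'-{}^tb'$, so the class of $\mathcal L$ depends only on $Q$. It is therefore Galois invariant. It descends to $\mathbf Q$, because $A_M$ has a rational point. The homomorphism $A_M\to A_M^t$ attached to $\mathcal L$ is $\pm\lambda_{\tilde\beta}$. By a theorem of Tate (see [PS, Thm. 5]), the pairing attached to a rational line bundle is alternating. ∎

By linearity, (1) and (3) remain true for maps and forms with coefficients in $\mathbf Z_p$.

**(2.3) Theorem.** *If $X=\operatorname{Sel}_{p^\infty}(E/L)^\vee$ is generated by two elements over $R=\mathbf Z_p[G]$, and every character of $G$ occurs in $X\otimes\overline{\mathbf Q}_p$, then $X_{\rm tors}=0$.*

*Proof.* Up to the involution $g\mapsto g^{-1}$, we have $X=X(\mathbf Z[G])$. Let $e_1,e_2$ be generators, and let $J\subset R^2$ be the inverse image of $X_{\rm tors}$.

Each character occurs at most once in $J\otimes\overline{\mathbf Q}_p$. So $J\otimes\mathbf Q$ is generated over $\mathbf Q_p[G]$ by a single element $u=(u_1,u_2)\in J$. Choose $x_1,\dots,x_l\in\mathbf Q_p[G]$ such that the $x_iu$ generate $J$ over $\mathbf Z_p$. Choose $m$ with $p^mx_i\in R$ for all $i$. Let $M\subset\mathbf Z[G]$ be the ideal of $p$-power index with

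$$M\otimes\mathbf Z_p=Ru_1+Ru_2+p^mR .$$

Multiplication by $u_j$ maps $R$ into $M\otimes\mathbf Z_p$, and multiplication by $x_i$ maps $M\otimes\mathbf Z_p$ into $R$. Put

$$\xi:=(u_1)_*e_1+(u_2)_*e_2\in X(M).$$

The inclusion $M\subset\mathbf Z[G]$ sends $\xi$ to the torsion element $u_1e_1+u_2e_2$. The induced map on $X(M)$ has kernel killed by $p^m$, so $\xi\in\overline{\text{Ш}}(M)$. The elements $(x_i)_*\xi=(x_iu_1)e_1+(x_iu_2)e_2$ generate $X_{\rm tors}$.

Let $\beta_0(x,y)$ be the coefficient of $1$ in $xy$. This is a perfect balanced form on $\mathbf Z[G]$. Since $R$ is commutative, the balanced form $\beta(x,y)=\beta_0(x_ix,x_jy)$ on $M$ is symmetric. Hence

$$\langle(x_i)_*\xi,(x_j)_*\xi\rangle_{\beta_0}=\langle\xi,\xi\rangle_\beta=0 .$$

The perfect pairing $\langle\ ,\ \rangle_{\beta_0}$ on $X_{\rm tors}$ is thus identically zero. ∎

**(2.4) Proposition (norm principle).** *Assume that $G$ is a cyclic $p$-group, that $E(K)/pE(K)$ is cyclic, and that $\text{Ш}(E/L)[p^\infty]=0$. Then a point of $E(K)$ which is everywhere locally a trace from $L$ is a trace from $E(L)$.*

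*Proof.* Let $I$ be the augmentation ideal of $\mathbf Z[G]$. The sequence $0\to E_I\to\operatorname{Res}_{L/K}E\to E\to0$ identifies $\text{Ш}(E_I/K)[p^\infty]$ with the group of everywhere local traces in $E(K)/\operatorname{Tr}E(L)$. This group is finite and cyclic.

As a module, $I\simeq\mathbf Z[t]/(1+t+\dots+t^{\#G-1})$. The coefficient of $t^{\#G-2}$ in a product is a perfect symmetric balanced form on this ring. By Proposition 2.2, our cyclic group carries a perfect alternating pairing, so it is trivial. ∎

## 3. Heegner points of $p$-power conductor

**(3.1) Ring class fields.** Let $O_s=\mathbf Z+p^sO_K$, and let $H_{p^s}$ be its ring class field. Put $U_s=(O_s\otimes\mathbf Z_p)^\times/\mathbf Z_p^\times$. Then $[U_0:U_1]=p-\eta$, and $[U_s:U_{s+1}]=p$ for $s\geq1$. Reciprocity maps $U_0$ onto $\operatorname{Gal}(H_{p^\infty}/H_1)$, with kernel of order $u_K=\#O_K^\times/2$.

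Let $\Delta$ be the torsion subgroup of $U_0$. Then $U_0=\Delta\times U_{s_0}$ and $U_{s_0}\simeq\mathbf Z_p$, where $s_0$ is as follows.

- If $\eta\neq0$, then $s_0=1$ for odd $p$, and $s_0=2$ for $p=2$.
- If $K_v$ is $\mathbf Q_3(\sqrt{-3})$, $\mathbf Q_2(\sqrt{-1})$ or $\mathbf Q_2(\sqrt3)$, then $s_0=1$.
- In the other ramified cases, $s_0=0$.

Define $r$ by $K_r=K_\infty\cap H_1$. Then $U_{s_0+m}$ maps isomorphically onto $\operatorname{Gal}(K_\infty/K_{r+m})$. The inertia group at $v$ in $\Gamma$ is $\operatorname{Gal}(K_\infty/K_r)$.

**(3.2) Norm relations.** Let $A_s=\mathbf C/O_s$. Let $C_s\subset K/O_s$ be the cyclic subgroup of order $N$ whose prime-to-$p$ part is that of $\mathcal N^{-1}/O_K$, and whose $p$-part lies in the image of $K_v$. Put $y_{p^s}=\varphi(A_s,C_s)\in E(H_{p^s})$.

Let $\epsilon=1$ if $p\nmid N$, and $\epsilon=0$ otherwise. Applying the $p$-th Hecke correspondence to $(A_s,C_s)$, as in [PR, 3.1], gives

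$$\sum_{u\in U_s/U_{s+1}}u\,y_{p^{s+1}}=\begin{cases}a_p\,y_{p^s}-\epsilon\,y_{p^{s-1}},&s\ge1,\\ (a_p-\rho)\,y_1,&s=0.\end{cases}\tag{3.2.1}$$

Here $\rho$ is a sum of $\epsilon+\eta$ elements of $\operatorname{Gal}(H_1/K)$. If $p\mid N$, it is the Frobenius element at $v$. It follows that $u_K\operatorname{Tr}_{H_{p^s}/K}y_{p^s}=b_sy_K$ for $s\geq1$, where

$$b_0=1,\qquad b_1=a_p-\epsilon-\eta,\qquad b_{s+1}=a_pb_s-\epsilon\,[U_{s-1}:U_s]\,b_{s-1}.$$

Let $\theta$ be $u_K$ times the sum of the elements of the finite group $\operatorname{Gal}(H_{p^\infty}/K_\infty)$. Let $\nu=1+\gamma+\dots+\gamma^{p^r-1}$. Define

$$Y=\operatorname{Tr}_{H_1/K_r}y_1,\qquad Y_m=\theta\,y_{p^{s_0+m}}\in E(K_{r+m}),\qquad P_m=\nu Y_m .$$

Thus $P_m=\sum_{\sigma\in\Sigma}\sum_{\delta\in\Delta}\sigma\delta\,y_{p^{s_0+m}}$, for a set $\Sigma$ of representatives of $\operatorname{Gal}(H_1/K)$ that does not depend on $m$. Writing $\operatorname{Tr}$ for the trace to the preceding layer, we have

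$$P_0=b_{s_0}y_K,\qquad\operatorname{Tr}P_1=b_{s_0+1}y_K,\qquad\operatorname{Tr}P_{m+1}=a_pP_m-\epsilon P_{m-1}\quad(m\ge1).\tag{3.2.2}$$

The last relation also holds for the $Y_m$.

**(3.3)** Let $L_0$ be the completed maximal unramified extension of $K_v$, with ring of integers $W$ and uniformiser $\pi$. Put $L_m=L_0K_{r+m}$; it is totally ramified of degree $p^m$ over $L_0$.

Choose a lift $\phi\in G_{\mathbf Q_p}$ of Frobenius. We take $\phi\in G_{K_v}$ unless $p$ is inert, and we take $\phi$ trivial on $\mu_{p^\infty}$ if $p$ splits. Let $\mathbf E$ be the Néron model of $E$ over $\mathbf Z_p$.

**(3.4) Proposition.** *Assume $s_0\ge1$. There are uniformisers $t_m$ of $L_m$ $(m\geq0)$ and a point $f\in\mathbf E(W[[t]])$ such that*

$$f(0)=\#\Delta\cdot y_K,\qquad f(t_m)=\phi^{s_0+m}(P_m).$$

*If $p$ splits, one can take $t=\prod_{\delta\in\Delta}((1+u)^\delta-1)\in W[[u]]$. Then $t_m$ is the value of $t$ at $u=\zeta_{s_0+m}-1$, for a compatible system $(\zeta_s)$ of primitive $p^s$-th roots of unity.*

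*Proof.* Consider the stack over $\mathbf Z_p$ of pairs $(A,C)$, with $C$ cyclic of order $N$ and its $p$-part of multiplicative type. It is étale over the stack of elliptic curves, hence smooth. By the Néron property, $\varphi$ extends to a morphism from this stack to $\mathbf E$. All $G_K$-conjugates of the $(A_s,C_s)$ define integral points of it, by our choice of $v$.

Let $\mathcal G=A_0[p^\infty]$, over $W$. The deformation space of its special fibre is $\operatorname{Spf}W[[u]]$, with $u=0$ corresponding to $\mathcal G$. The group $U_0$ acts on this space and fixes $u=0$.

The natural isogeny $A_s\to A_0$ has degree $p^s$ and purely inseparable reduction. It therefore identifies the reduction of $\phi^s(A_s,C_s)$ with that of $(A_0,C_0)$. So $\phi^s(A_s)[p^\infty]$ is a point $u_s$ of the deformation space, namely a quasi-canonical lifting of level $s$.

For $s\geq1$, $u_s$ is a uniformiser of the ring class extension of $L_0$ with group $U_0/U_s$. The Galois action on $u_s$ agrees, up to inversion, with the action of $U_0$. In the supersingular case this is [Gr, Prop. 5.3]. In the split case we take for $1+u$ the Serre–Tate parameter [Ka]. Then $1+u_s=\zeta_s$ is a primitive $p^s$-th root of unity. Moreover $\zeta_{s+1}^p=\zeta_s$, because $A_{s+1}\to A_s$ has kernel $\mu_p$.

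Let $\sigma\in\Sigma$. The group $(\sigma A_0)[p^\infty]$ is $O_K$-linearly isomorphic to $\mathcal G$. Its automorphism group $(O_K\otimes\mathbf Z_p)^\times$ permutes transitively the translates of the chain of lattices $(O_s\otimes\mathbf Z_p)_s$. So we can choose the isomorphism to carry the chain $((\sigma A_s)[p^\infty])_s$ to $(A_s[p^\infty])_s$.

By the Serre–Tate theorem, the universal deformation of the reduction of $\sigma(A_0,C_0)$ is then defined over $W[[u]]$, and its fibre at $u_s$ is $\phi^s\sigma(A_s,C_s)$. Applying $\varphi$ gives $f_\sigma\in\mathbf E(W[[u]])$ with $f_\sigma(u_s)=\phi^s\sigma y_{p^s}$ for all $s\geq0$.

Composing $f_\sigma$ with $\delta\in\Delta$ translates the chain by $\delta^{\pm1}$. By the main theorem of complex multiplication, this replaces $\sigma$ by $\sigma\delta^{\pm1}$. Hence $f=\sum_{\sigma,\delta}f_\sigma\circ\delta$ is $\Delta$-invariant and has the required values.

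Finally, $\Delta$ acts faithfully, and $t=\prod_\delta\delta^*u$ is a unit times $u^{\#\Delta}$. So $W[[u]]^\Delta=W[[t]]$. The value $t_m=t(u_{s_0+m})$ is the norm to $L_m$ of a uniformiser. ∎

## 4. Growth of the rank

**(4.1) Theorem.** *If $\mathcal C$ is cyclic, then $M_n\ne M_{n-1}$ for every $n\ge1$. Unless $E$ is additive of ordinary type, $M_n\setminus M_{n-1}$ contains a $\mathbf Z_p$-linear combination of conjugates of the $y_{p^s}$.*

**(4.2)** The proof occupies this section. The characters of $G_n$ of order $p^n$ are conjugate over $\mathbf Q_p$. A point $Q\in M_n$ lies in $M_{n-1}$ if and only if its components at these characters vanish, and in that case $\operatorname{Tr}Q=pQ$. We use two elementary facts.

(4.2.1) If the trace of $Q\in M_n$ to some lower layer is not divisible by $p$, then $Q\notin M_{n-1}$.

(4.2.2) If $\operatorname{Tr}_{K_n/K}Q$ generates $M_0$, then the map $\mathbf F_p[G_n]\to M_n/p$, $x\mapsto xQ$, is injective. Indeed, it is non-zero on the socle.

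The traces of $Y$ settle the layers $n\le r$, by (4.2.1). From now on $n=r+m$ with $m\ge1$.

**(4.3) Lemma.** *Assume $p\nmid N$, $p\mid a_p$ and $p\nmid b_{s_0}b_{s_0+1}$. Then $P_m\notin M_{n-1}$, whether or not $\mathcal C$ is cyclic.*

*Proof.* We have $\operatorname{Tr}P_{m+1}\equiv-P_{m-1}\pmod p$. By (3.2.2) and induction, no $P_m$ and no $\operatorname{Tr}P_{m+1}$ is divisible by $p$. Apply (4.2.1). ∎

This covers supersingular reduction with $s_0=0$.

**(4.4) Potentially supersingular reduction, $p$ unramified.** Normalise $\operatorname{ord}(p)=1$. The valuation of a point of $\widehat E$ means that of its coordinate. For good supersingular reduction, the logarithm maps the points of valuation $>1/(p^2-1)$ isometrically and isomorphically onto the corresponding additive ball.

The point $g=f-f(0)$ lies in $\widehat E(tW[[t]])$. Write its coordinate as $g(t)=\sum_{i\ge1}c_it^i$. If $P_m\in M_{n-1}$, then $g(t_m)\in L_{m-1}$.

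We have $g(t_0)=(\pm b_{s_0}-\#\Delta)\,y_K$ in $E(K_v)^\wedge$, with the sign $+$ if $p$ splits. We claim that this point has valuation $1$.

- For good reduction, the factor $\pm b_{s_0}-\#\Delta$ is a $p$-adic unit. By Proposition 1.4(1), cyclicity of $\mathcal C$ says that $y_K\notin p\widehat E(pO_{K_v})=\widehat E(p^2O_{K_v})$.
- For additive reduction, the factor is $-p$. Cyclicity says that $y_K$ generates $E(\mathbf Q_p)^\wedge$. By (c), $\widehat E(p\mathbf Z_p)$ has index $p$ in this group, so it is generated by $py_K$.

Since $\operatorname{ord}(t_0)=1$, the coefficient $c_1$ is a unit. So $g(t_m)$ is a uniformiser of $L_m$, and $P_m\notin M_{n-1}$.

**(4.5) Supersingular reduction, $p$ ramified, $s_0=1$.** Here $p\in\{2,3\}$ and $\#\Delta=p$. Let $W_m$ be the ring of integers of $L_m$, so that $\operatorname{ord}(t_m)=1/(2p^m)$. The group $\widehat E(L_m)$ is torsion-free, since $1/(p^2-1)$ is not in the value group. Cyclicity of $\mathcal C$ gives $y_K\notin p\widehat E(K_v)$, and hence $y_K\notin p\widehat E(L_m)$.

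A character of $\operatorname{Gal}(L_m/L_0)$ of order $p^i>1$ has conductor $p^{i+1}W$. By the conductor–discriminant formula, the different of $L_m/L_0$ has valuation $m$ if $p=2$, and $m+(1-3^{-m})/2$ if $p=3$. So the different of $L_m/L_{m-1}$ is divisible by $p$. This has two consequences.

- $\operatorname{Tr}W_m\subset pW_{m-1}$.
- The middle coefficients of the minimal polynomial of $t_m$ over $L_{m-1}$ are divisible by $p$. Hence the image of $W_{m-1}$ in $W_m/\pi=\overline{\mathbf F}_p[t]/(t^{p^m})$ is the subring generated by $t^p$.

Define $g$ as in 4.4, and put $Q_m=g(t_m)=\phi^{m+1}P_m-py_K$. By (3.2.2),

$$Q_0=(b_1-p)y_K,\qquad\operatorname{Tr}Q_1=(b_2-p^2)y_K,\qquad\operatorname{Tr}Q_2=a_p\phi^3P_1-(b_1+p^2)y_K,$$

where $p\nmid b_1$ and $p\mid b_2$. In particular $\operatorname{Tr}Q_2\notin p\widehat E(L_1)$. We assume $Q_m\in\widehat E(L_{m-1})$ and derive a contradiction.

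*Case $m\ge2$.* Modulo $(\pi,t^{p^m})$, the series $g$ is a polynomial in $t^p$. So $Q_2=Q'+Q''$ with $Q'\in\widehat E(L_1)$ and $Q''\in\widehat E(\pi W_2)$. Now $\operatorname{Tr}Q'=pQ'$, and $\log\operatorname{Tr}Q''\in p\pi W_1$. Hence $\operatorname{Tr}Q_2\in p\widehat E(L_1)$, which is false.

*Case $m=1$.* Here $pQ_1=\operatorname{Tr}Q_1$, so $Q_1\in\mathbf Z_py_K$. Therefore $\operatorname{Tr}Q_2\in\mathbf Z_p^\times y_K$.

As $Q_1$ is not a uniformiser of $L_1$, we have $\pi\mid c_1$. Thus $\operatorname{ord}(y_K)=\operatorname{ord}(Q_0)\ge1$. Equality holds, because $\widehat E(p\pi W)=p\widehat E(L_0)$.

It follows that $\operatorname{ord}g(t_1)\geq1$. This forces $\pi\mid c_i$ for all $i\le p$, since the first unit $c_i$ would give $\operatorname{ord}g(t_1)=i/(2p)$. Consequently

$$\operatorname{ord}(Q_2)\ge(p+1)/(2p^2)>1/(p^2-1).$$

So $\log Q_2\in t_1W_2$, and $\log\operatorname{Tr}Q_2\in pt_1W_1$. This gives $\operatorname{ord}(y_K)>1$, a contradiction.

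**(4.6) Lemma.** *Let $S$ be the set of places above $pN\infty$, and let $\mathbf H=\varprojlim_jH^1(G_{K_j,S},T)$.*

*(1) Let $h$ be $\gamma^{p^r}-1$ or $\Phi_n$. If the components of $z\in\mathbf H$ vanish at all characters which kill $h$, then $z\in h\mathbf H$.*

*(2) Let $E$ be semistable of ordinary type, let $n>r$, and let $\xi\in H^1_{\rm Iw}(T)$. If $\Phi_n\xi$ lies in $\varprojlim E(F_j)^\wedge$, then so does $\xi$.*

*Proof.* (1) The module $\mathbf H/h$ embeds in $H^1(G_{K,S},T\otimes\Lambda/h)$, which is $\mathbf Z_p$-torsion-free by (a).

(2) The $\Phi_n$-torsion of $H^1_{\rm Iw}(T^-)$ is a quotient of $H^0(K_v,T^-\otimes\mathbf Z_p[[\Gamma_v]]/\Phi_n)$. This group is zero, because $T^-$ is unramified while $\gamma^{p^{n-1}}$ lies in the inertia group. Now use (1.3.1). ∎

Part (2) holds equally at every prime above $p$. We also use that $M_0$ is saturated in $H^1(G_{K,S},T)$.

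**(4.7) Good ordinary reduction.** Let $\alpha$ be the unit root of $x^2-a_px+p$. The points $z_{r+m}=\alpha^{-m}(Y_m-\alpha^{-1}Y_{m-1})$ are norm compatible, so they define a class $z\in\mathbf H$. By 3.2, $z_0$ is a unit multiple of $(\alpha-1)(\alpha-\eta)y_K$; compare [MN, (4.5.4)]. In other words, $z_0$ is a unit multiple of $p^ky_K$, where $p^k=\prod_{w\mid p}\#\widetilde E(k(w))[p^\infty]$.

By Proposition 1.4(2), $\mathcal E\simeq Z\oplus Z$ with $\#Z=p^k$. Since $\mathcal C$ is cyclic, $Z$ is cyclic and $y_K$ has order exactly $p^k$ in $\mathcal E$.

Suppose that $z_n\in M_{n-1}$. By Lemma 4.6, $z=\Phi_nz'$, where $z'_0$ is a universal norm at each prime above $p$. As $z_0=pz_0'$, we get $k\geq1$ and $p^{k-1}y_K=0$ in $\mathcal E$. This is a contradiction.

**(4.8) Multiplicative reduction.** Here $p$ splits. The points $z_{r+m}=a_p^{-m}Y_m$ define $z\in\mathbf H$, and $z_r=\pm(a_p-\rho)Y$.

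If $a_p-\rho\neq0$ in $\mathbf F_p[G_r]$, then $z_r\notin pM_r$ by (4.2.2), and (4.2.1) finishes the proof. Otherwise $a_p\equiv1\pmod p$ and $\rho=1$ in $G_r$. Then $F_r=\mathbf Q_p$, and $F_\infty/\mathbf Q_p$ is totally ramified.

If $p=2$ and $a_2=-1$, then $z_0=\pm2y_K$. By Proposition 1.4(4) and cyclicity, $y_K\ne0$ in $\mathcal E$. The argument of 4.7 applies with $k=1$.

Now let $a_p=1$. Then $z_r=0$, so $z=(\gamma_r-1)z'$ with $\gamma_r=\gamma^{p^r}$ and $z'\in\mathbf H$. We compute $z_0'$.

Identify $\widehat E$ with $\widehat{\mathbf G}_m$. Let $\kappa\in1+p^{s_0}\mathbf Z_p$ be the generator which acts on $L_m\subset L_0(\mu_{p^\infty})$ as $\gamma_r$ does. By (c), $E(\mathbf Q_p)^\wedge$ modulo torsion is free on the class $[\kappa]$. Let $\varpi\in(\mathbf Q_p^\times)^\wedge$ be a universal norm of valuation one, and write $[\varpi]=\lambda[\kappa]$ modulo torsion. Then $\mathcal E_v\simeq\mathbf Z_p/\lambda$.

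The special fibre of $\mathbf E$ has only points of order prime to $p$ over $\overline{\mathbf F}_p$. We may therefore project $f$ and the $P_m$ to $\widehat{\mathbf G}_m$. The $P_m$ are norm compatible and $P_0=1$. So $(P_m)=\xi^{\gamma_r-1}$ for some $\xi=(\xi_m)\in\varprojlim(F_{r+m}^\times)^\wedge=H^1_{\rm Iw}(T^+)$. Let $e\in\mathbf Z_p$ be the common normalised valuation of the $\xi_m$.

The elements $\xi_m/t_m^e$ are norm compatible units. By Coleman's theorem [Co], they are of the form $B^{\phi^{-s}}(\zeta_s-1)$, with $s=s_0+m$, for a single $B\in W[[u]]^\times$. Put $u'=(1+u)^\kappa-1$. By Proposition 3.4,

$$f=\Big(\frac{t(u')}{t(u)}\Big)^{e}\,\frac{B(u')}{B(u)},$$

because the two sides agree at all the points $\zeta_s-1$ with $s\geq s_0$. Setting $u=0$ gives $y_K=e[\kappa]$ modulo torsion. Therefore $\xi_0=e[\varpi]=\lambda y_K$ modulo torsion.

The element $\gamma_r-1$ is injective on $H^1_{\rm Iw}(T)$, so $\xi$ is the localisation of $\nu z'$. In particular $z_0'$ localises to $\xi_0$ at $v$. By global reciprocity, $z'_0$ is orthogonal to $y_K$ at $\bar v$. Hence it lies in $E(K_{\bar v})^\wedge$ locally, and it is a Selmer class. We conclude that

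$$z_0'=\lambda\,y_K .$$

Suppose that $z_n\in M_{n-1}$. Lemma 4.6(1) gives $z'=\Phi_nz''$, whence $p\mid\lambda$. By Lemma 4.6(2) and (1.3.1), $\xi$ is divisible by $\Phi_n$ in $H^1_{\rm Iw}(T^+)$, which injects into $H^1_{\rm Iw}(T)$. So $p\mid e$. But then $y_K$ does not generate $\mathcal E_v\simeq\mathbf Z_p/\lambda$, contrary to cyclicity.

**(4.9) Additive reduction of ordinary type.** Here $p$ is odd and split, and $\Delta=\mu_{p-1}$. We show that $y_K$ is a trace from every $M_n$. This suffices, by (4.2.1).

Consider the modular curves whose level is that of $X_0(N)$ away from $p$, and is any compact open subgroup containing $\mathbf Z_p^\times$ at $p$. For each of them, take the group of $\mathbf Q$-morphisms to $E$ which send cusps to torsion points. Divide it by its torsion and tensor it with $\mathbf Z_p$. Let $\Pi$ be the direct limit of these groups.

The group $PGL_2(\mathbf Q_p)$ acts on $\Pi$, and $\Pi\otimes\mathbf Q$ is the local component at $p$ of the automorphic representation of $E$ [YZZ, Ch. 3]. Lift $(A_0,C_0)$ to a CM point $x$ of the tower. It is defined over $H_{p^\infty}$, and we obtain a map

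$$\operatorname{ev}:\Pi\to E(K_\infty)\otimes\mathbf Z_p,\qquad\varphi'\mapsto\theta\,\varphi'(x).$$

By Shimura reciprocity it is equivariant, up to inversion, for $U_0$. Here $U_0$ acts on $\Pi$ through the split torus $(K\otimes\mathbf Q_p)^\times$, which we take to be diagonal. The vector $\varphi$ is fixed by $U_0$, and $\operatorname{ev}(\varphi)=(p-1)Y$ is not divisible by $p$. In particular $\Pi\ne\Pi\otimes\mathbf Q$.

By local–global compatibility [Cy], $\Pi\otimes\mathbf Q$ is the unnormalised smooth induction $\operatorname{Ind}(\mu\otimes\mu^{-1})$, or its Steinberg quotient in the potentially multiplicative case. The character $\mu:\mathbf Q_p^\times\to\mathbf Z_p^\times$ corresponds to $\psi^{\pm1}$, so it is non-trivial on $\mu_{p-1}$, even modulo $p$.

Let $\Pi_0$ be the lattice given by the $\mathbf Z_p$-valued functions. It is generated over $GL_2(\mathbf Q_p)$ by one function, supported on $\mathbf Z_p\subset\mathbf P^1(\mathbf Q_p)$. After scaling we may therefore assume that $\Pi_0\subset\Pi$ and $\Pi_0\not\subset p\Pi$.

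By Barthel–Livné [BL], the only possible non-zero proper subrepresentation of $\Pi_0/p$ is $\bar\mu\circ\det$. It has no $\Delta$-invariants. So $\Pi_0^\Delta/p\to\Pi/p$ is injective, and $\Pi^\Delta=\Pi_0^\Delta$.

A $\Delta$-invariant function vanishes at the two fixed points of the torus on $\mathbf P^1(\mathbf Q_p)$, hence also near them. Thus $\Pi^\Delta\simeq C_c^\infty(\mathbf Q_p^\times/\Delta,\mathbf Z_p)$ as a module over the torus.

Let $\varphi_m$ be the restriction of the function $\varphi$ to $p^{\mathbf Z}\Delta U_{1+m}$. Then $\varphi=\sum_{u\in U_1/U_{1+m}}u\varphi_m$. So $\operatorname{ev}(\varphi_m)$ lies in $M_{r+m}$, and its trace to $K$ is $(p-1)y_K$.

This completes the proof of Theorem 4.1. ∎

## 5. The criterion

**(5.1) Theorem.** *Under* (H), *property* (V) *holds if and only if $\mathcal C$ is cyclic.*

*Proof.* **Assume that $\mathcal C$ is cyclic.** By Theorem 4.1, every character of $G_n$ occurs in $M_n\otimes\overline{\mathbf Q}_p$.

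If $\mathcal E=0$, then $X_n$ is cyclic by Proposition 1.2. So $X_n\simeq\mathbf Z_p[G_n]$, and (V) follows.

If $\mathcal E\ne0$, then $X_n$ has two generators, and it is torsion-free by Theorem 2.3. Moreover $E$ is not additive of ordinary type. So, for each character $\chi$ of $G_n$, some $y_{p^s}$ has a non-zero $\chi$-component.

Nekovář's theorem [N, Thm. 3.2] applies to any CM point on a modular curve. It says that the $\chi$-part of the Mordell–Weil group then has rank one and that the $\chi$-part of $\text{Ш}$ is finite, provided that $E$ does not have complex multiplication by a subfield of $K_n$.

Such a subfield $K'$ would be ramified at a single prime $\ell$, which divides $N$ and so splits in $K$. Then $KK'/K$ would be a quadratic extension inside $K_\infty$, ramified above $\ell$. This forces $\ell=p=2$. But curves over $\mathbf Q$ with complex multiplication by an order in $\mathbf Q(i)$ or $\mathbf Q(\sqrt{-2})$ have a rational point of order two, contrary to (a).

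Hence $\operatorname{rk}E(K_n)=p^n$ and $\text{Ш}(E/K_n)[p^\infty]\simeq(X_n)_{\rm tors}^\vee=0$.

**Assume (V).** Then $X_n=\operatorname{Hom}(M_n,\mathbf Z_p)$, and $X_n\otimes\mathbf Q\simeq\mathbf Q_p[G_n]$. We may suppose that $\mathcal E\ne0$. Let $j\geq1$ be minimal with $\mathcal E_j\ne0$. Then $p\mathcal E_j=0$.

Suppose that $y_K=0$ in $\mathcal E_j$. By Proposition 2.4, $y_K$ is a trace from $M_j$. By (4.2.2) and a comparison of ranks, $M_j$ is free of rank one over $\mathbf Z_p[G_j]$, and so is $X_j$. Proposition 1.2 then gives $\mathcal E_j=\mathcal C_j=0$, which is false.

Therefore $y_K\notin p\mathcal E_n$ for all $n\ge j$. For these $n$, the minimal number $d_n$ of generators of $X_n$ is $1+d(\mathcal C_n)=d(\mathcal E_n)$. We must show that $d_n\le2$.

If $p$ is not split, the reduction is good, and $d(\mathcal E)\le2$ by Proposition 1.4.

If $p$ splits, then $d_n$ is even for $n\ge j$. The kernel of the surjection $X_n\to X_{n-1}$ is torsion-free of rank one over the discrete valuation ring $\Lambda/\Phi_n$, so it is cyclic. Hence $d_n\le d_{n-1}+1$. Since $d_{j-1}=1$, induction gives $d_n=2$ for all $n\geq j$. ∎

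**(5.2) Corollary.** *The statements (1)–(4) of 0.6 hold.*

*Proof.* Part (1) follows from Proposition 1.4. If $\mathcal E\ne0$, then $d(\mathcal E)\geq2$, with equality when $p$ is not split. This gives (4).

In (2) we have $\bigoplus_{w\mid p}E(K_w)^\wedge\simeq\mathbf Z_p^2$. So $\mathcal E/p=\bigoplus_{w\mid p}E(K_w)/p$, and the claim follows.

In (3) the reduction is potentially supersingular or anomalous, since (c) excludes local $p$-torsion in the split multiplicative case. In the first case $\mathcal E_v=E(\mathbf Q_p)^\wedge$ is not cyclic. In the second, $E(\mathbf Q_p)^\wedge=\widehat E(p\mathbf Z_p)\oplus\mathbf Z/p$ and $\mathcal U_v=p\widehat E(p\mathbf Z_p)$. So again $\mathcal E_v$ is not cyclic. ∎

**(5.3) Remark.** If $\mathcal E=0$, the proof shows that $X_n$ and $M_n$ are free of rank one over $\mathbf Z_p[G_n]$. By (4.2.2), any point with trace $y_K$ generates $M_n$. This is the structure found in [MN]. If $\mathcal E\ne0$, then $\mathcal C\ne0$. By Proposition 1.2, $\operatorname{Sel}_{p^\infty}(E/K_\infty)^\vee$ is then not cyclic over $\Lambda$.

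**(5.4) An example in which (H) holds and (V) fails.** Let $\varphi:X_0(53)\to E=X_0(53)/w_{53}$ be the quotient map. By [Cr], $E$ is the curve

$$y^2+xy+y=x^3-x^2,$$

with $E(\mathbf Q)=\mathbf ZP$ for $P=(0,0)$, and $c_{\rm Tam}(E/\mathbf Q)=1$. It has $4$, $7$ and $6$ points over $\mathbf F_2$, $\mathbf F_3$ and $\mathbf F_5$.

Take $K=\mathbf Q(\sqrt{-11})$ and $p=3$, a split supersingular prime. We also use $K'=\mathbf Q(\sqrt{-7})$. Both fields have class number one and split $53$, so their basic Heegner points lie in $E(\mathbf Q)$.

The Heegner point of conductor $2$ for $K'$ is $(a_2-2)y_{K'}=-3y_{K'}$. The group $3\widetilde E(\mathbf F_5)$ has two elements. One is the origin, whose fibre under $\varphi$ consists of the cusps. The other is the reduction of $-3y_{K'}$, whose fibre is supersingular because $5$ is inert in $K'$.

Since $5$ splits in $K$, the point $y_K$ comes from a point with ordinary reduction. So $y_K\notin3E(\mathbf Q)$, and hence $y_K\notin3E(K)$. The module $E[3]$ is irreducible, so (H) holds by [MN, Thm. 6.7].

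On the other hand, $x(7P)=40/81$. So $7P\in\widehat E(9\mathbf Z_3)$, and $E(\mathbf Q)\subset3E(\mathbf Q_3)$. By Corollary 0.6(2), property (V) fails.

Here $b_1=-5$ and $b_2=13$. Lemma 4.3 and [N, Thm. 3.2] therefore give $\operatorname{rk}E(K_n)=3^n$ for all $n$. It follows that $\text{Ш}(E/K_n)[3]\ne0$ for some $n$.
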